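# A direct proof that star-free languages are Church–Rosser congruential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diekert, Kufleitner and Weil proved that every homomorphism from $A^*$ to a finite aperiodic monoid factorizes through a finite aperiodic monoid presented by a finite, confluent, subword-reducing system. Their proof is a double induction that uses local divisors and changes of alphabet. We define such a system explicitly and verify it directly. The proof uses two short lemmas about words and one line of computation in the monoid.

## 1. Introduction

Let $A$ be a finite alphabet, and write $1$ for the empty word. A factor, prefix or suffix of $w$ is *proper* if it is shorter than $w$. A *border* of $w$ is a word, possibly empty, that is both a proper prefix and a proper suffix of $w$.

A *system* $S$ is a set of rules $\ell\to r$ with $\ell,r\in A^*$. It rewrites $x\ell y$ to $xry$. A word is *irreducible* if no rule applies to it. We write $\equiv$ for the congruence generated by $S$, and $A^*/S$ for the quotient monoid. The system is *confluent* if any two congruent words can be rewritten to a common word. It is *subword-reducing* if in every rule $r$ is a scattered subword of $\ell$ and $r\neq\ell$. A finite monoid is *aperiodic* if, for some $n$, all its elements satisfy $x^n=x^{n+1}$.

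**Theorem** (Diekert, Kufleitner and Weil [1]). *Let $\varphi:A^*\to M$ be a homomorphism to a finite aperiodic monoid. One can compute a finite, confluent, subword-reducing system $S$ over $A$ such that $A^*/S$ is finite and aperiodic, and $u\equiv v$ implies $\varphi(u)=\varphi(v)$.*

Star-free languages are recognized by finite aperiodic monoids [10]. Each of them is therefore a finite union of congruence classes of a finite, confluent, length-reducing system. That is, it is Church–Rosser congruential in the sense of McNaughton, Narendran and Otto [8].

### Previous proofs

The proof in [1] is by lexicographic induction on $(|M|,|A|)$. It removes a letter $c$ with $m=\varphi(c)\ne1$ and recursively obtains a system over the other letters. The irreducible words of that system, each followed by $c$, form a new alphabet. A second recursive call treats a homomorphism from words over this alphabet to the *local divisor*, which is the set $mM\cap Mm$ with a new multiplication. The resulting rules are then decoded and combined with the first system.

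Diekert, Kufleitner, Reinhardt and Walter [2] later proved that all regular languages are Church–Rosser congruential, using weight-reducing systems. Walter [5] obtained Parikh-reducing systems for monoids whose subgroups are abelian. Both papers, and the expositions [3, 4], use the same local divisor induction. It is the simplest earlier proof of the theorem that I know.

### What is new

The construction of $S$ and the proof are new. We define a family of words, called *markers*, that does not depend on $M$ or $\varphi$. A rule replaces a marker by its longest border when the two have the same image under $\varphi$.

This removes the induction on the monoid and the alphabet, the local divisors, and the auxiliary alphabets. It also removes the need to carry each property of the system through an encoding. There is one system, over $A$, and each property is checked once. The only outside fact used is Newman's lemma [9]: a terminating system is confluent if any two words obtained from the same word in one step can be rewritten to a common word.

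Some ingredients have precedents. Rules delimited by a greatest marker word appear in the group constructions of [2, 5], with different, finite sets of markers. A halving argument like the one in Lemma 2 appears in [5], and that lemma is related to the classical unavoidability of sesquipowers [7]. The recursion through borders resembles the definition of privileged words [6].

## 2. Markers

Order $A^*$ by length, and order words of equal length lexicographically. The following definition is by recursion on length.

**Definition.** The empty word is a *marker*. For a nonempty word $w$, let $p(w)$ be the greatest marker among the proper factors of $w$. Then $w$ is a *marker* if and only if $p(w)$ is a border of $w$.

Note that $p(w)$ is defined for every nonempty word, whether or not it is a marker. Over the alphabet $b<c$, the first markers are
$$1,\quad b,\quad c,\quad bb,\quad cc,\quad bbb,\quad cbc,\quad ccc.$$
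The word $bcb$ is not a marker, because $p(bcb)=c$.

**Lemma 1.** *Let $u$ and $v$ be markers. If $z$ is a proper suffix of $u$ and a proper prefix of $v$, then $z$ is a suffix of $p(u)$ and a prefix of $p(v)$.*

*Proof.* We may assume $z\ne1$. Let $s$ be a shortest marker that ends with $z$. The shorter marker $p(s)$ is a suffix of $s$ and does not end with $z$, so it is a proper suffix of $z$. Since every proper factor of $z$ is a proper factor of $s$, it follows that $p(z)=p(s)$. Thus $p(z)$ is a suffix of $z$. The same argument, with a shortest marker that begins with $z$, shows that $p(z)$ is a prefix of $z$.

Hence $z$ is a marker. By maximality, the suffix $p(u)$ of $u$ and the prefix $p(v)$ of $v$ are at least as long as $z$. ∎

**Lemma 2.** *For each marker $q$, only finitely many words $w$ satisfy $p(w)=q$.*

*Proof.* The *rank* of a marker is the number of smaller markers. We show by induction on $k$ that every word of length at least $2^k-1$ has a marker of rank at least $k$ as a factor. For $k=0$, take the empty marker.

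Let $|w|\ge 2^{k+1}-1$, and write $w=uav$ with $a\in A$ and $|u|,|v|\ge2^k-1$. Suppose that $w$ contains no marker of rank greater than $k$. Then $u$ and $v$ both contain the marker $s$ of rank $k$, so $w$ has a factor $sxs$ with $x\neq1$, and $p(sxs)=s$. Thus $sxs$ is a marker greater than $s$, a contradiction.

Now let $q$ have rank $k$. If $|w|\ge2^{k+1}$, then $w$ with its last letter deleted contains a marker greater than $q$. Hence $p(w)\neq q$. ∎

## 3. Proof of the theorem

Call a word $w$ *redundant* if it is a nonempty marker and $\varphi(w)=\varphi(p(w))$. Define
$$\boxed{\,S=\{\ \ell\to p(\ell)\ \mid\ \ell\text{ is redundant and no proper factor of }\ell\text{ is redundant}\ \}.\,}$$
By definition, $S$ is subword-reducing and its rules preserve $\varphi$. A word is irreducible exactly when it has no redundant factor.

### Confluence

Consider two different occurrences of left-hand sides in a word. By the definition of $S$, neither contains the other. If they are disjoint, the two rewriting steps commute.

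Otherwise they cover a factor $xzy$, where $xz$ and $zy$ are the left-hand sides and $x,y\ne1$. By Lemma 1, the two rules have the form
$$xz\to x'z\qquad\text{and}\qquad zy\to zy'.$$
The two results $x'zy$ and $xzy'$ both rewrite to $x'zy'$. Since the rules shorten words, Newman's lemma shows that $S$ is confluent.

### Finiteness

Let $w$ be a nonempty word with no redundant proper factor. This covers all left-hand sides and all nonempty irreducible words. Iterating $p$ gives markers
$$q_1=p(w),\quad q_2=p(q_1),\quad\dots,\quad q_d=1,$$
where each $q_{i+1}$ is a border of $q_i$. We claim that their images under $\varphi$ are distinct.

Suppose that $\varphi(q_i)=\varphi(q_j)=s$ with $i<j$, and put $t=\varphi(q_{i+1})$. Since $q_j$ is a suffix of $q_{i+1}$, and $q_{i+1}$ is a prefix of $q_i$, there are $x,y\in M$ with $t=xs$ and $s=ty$. Choose $n$ with $x^n=x^{n+1}$. Then
$$s=xsy=x^nsy^n=x^{n+1}sy^n=xs=t.$$
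So $q_i$ is a redundant proper factor of $w$, a contradiction.

Hence $d\le|M|$. By Lemma 2, only finitely many words reach $1$ in at most $|M|$ applications of $p$. So there are finitely many rules and finitely many irreducible words. Every congruence class contains an irreducible word, so $A^*/S$ is finite.

To compute $S$, examine words in order of length until reaching a length $N$ at which every word has a redundant factor. All left-hand sides have length at most $N$.

### Aperiodicity

Call a word $u$ *stable* if $u^n\equiv u^{n+1}$ for all large $n$. Since $A^*/S$ is finite, it suffices to show that every word $u$ is stable. We use induction on $|u|$. The empty word is stable.

Let $u\ne1$. There are only finitely many irreducible words, so some power of $u$ contains a left-hand side $\ell$. The identity $(xy)^{n+1}=x(yx)^ny$ shows that stability is invariant under cyclic shifts. After shifting $u$, we may therefore assume that $\ell$ is a prefix of some power $u^m$.

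If $|\ell|\le|u|$, then $u$ is congruent to a shorter word, so it is stable by induction.

Otherwise write $\ell=uz$. Then $z$ is a prefix of $u^{m-1}$, so $u^m=zy$ for some $y$, and $z$ is a border of $\ell$. Lemma 1, with both markers equal to $\ell$, gives $p(\ell)=zt$ for some word $t$. We have $|t|<|u|$ because $|p(\ell)|<|\ell|$. Applying the rule $uz\to zt$ repeatedly gives
$$u^{n+m}=u^nzy\equiv zt^ny\qquad\text{for all }n\ge0.$$
By induction $t$ is stable, and hence so is $u$. This proves the theorem. ∎

## 4. An example

Take the syntactic homomorphism of $(bc)^+$, the running example of [1]. Here $M=\{1,b,c,bc,cb,0\}$, with $bb=cc=0$, $bcb=b$ and $cbc=c$. Order the letters by $b<c$.

| Marker $q$ | All markers $w$ with $p(w)=q$ (redundant ones underlined) |
|---|---|
| $1$ | $b,\ c$ |
| $b$ | $bb$ |
| $c$ | $cc,\ \underline{cbc}$ |
| $bb$ | $\underline{bbb},\ \underline{bbcbb}$ |
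| $cc$ | $\underline{ccc},\ \underline{ccbbcc}$ |

Every other marker has an underlined word as a border, and no underlined word is a factor of another. Therefore
$$S=\{\,cbc\to c,\quad bbb\to bb,\quad bbcbb\to bb,\quad ccc\to cc,\quad ccbbcc\to cc\,\}.$$
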